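# Listing 2-edge-connected and 2-vertex-connected induced subgraphs in constant time each

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tada and Haraguchi list the 2-edge-connected, or the 2-vertex-connected, induced subgraphs of a graph with delay $O(n+m)$. For $N$ subgraphs this takes $O((n+m)(N+1))$ time. We reduce the total time to the optimal $O(n+m+N)$. Our delay is always $O(n+m)$, and after polynomially many outputs it is $O(1)$ in the worst case.

## 1. Introduction

The input is a simple graph with $n$ vertices and $m$ edges. We treat two problems together. In **mode E**, an *answer* is a set of at least three vertices that induces a 2-edge-connected subgraph. In **mode V**, it must induce a 2-vertex-connected subgraph. Let $N$ be the number of answers.

**Previous results.** Ito, Sano, Yamanaka and Hirayama [6] obtained delay $O(n^3m)$ in mode E. Haraguchi and Nagamochi [5] obtained polynomial delay for every fixed edge- or vertex-connectivity. The best bound I know for either mode is the $O(n+m)$ delay and space of Tada and Haraguchi [10]. Shota and Haraguchi [8] later obtained the same delay for strongly connected induced subgraphs. Constant amortized time was known for connected induced subgraphs (Uno [12]).

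**Theorem 1.** In either mode, a deterministic word-RAM algorithm using polynomial space reports every answer exactly once, with all of the following guarantees.

- (a) The total time is $O(n+m+N)$.
- (b) The delay is always $O(n+m)$, including before the first answer.
- (c) After the first $n^{O(1)}$ answers, the worst-case delay is $O(1)$.

An answer $S$ is reported as a pointer to a full binary tree whose leaves are the vertices of $S$, so it can be written out in $O(|S|)$ time. Explicit listing therefore takes $O(n+m+\sum_S|S|)$ time, which is also optimal. Compared with [10], the space is polynomial rather than linear, and the hidden constants are very large.

**Method.** We branch on vertices while keeping the forced part of the graph simple. If a subproblem has very many solutions relative to its size, they pay for the branching. Otherwise it contains a long, thin piece. We then split its solutions into those of a smaller subproblem and a few large Cartesian products.

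Charging work to the solutions of shrinking subproblems follows Uno [12]. The thin pieces resemble Ding's fans and strips [2], and Lemma 3 is a compressed certificate in the spirit of [3].

## 2. Preliminaries

Intermediate graphs may have parallel edges. Write $\|G\|$ for the number of vertices plus edges, and $\tilde O(x)$ for $O(x\log x)$. Logarithms have base 2. The *boundary* $\partial X$ consists of the vertices of $X$ with a neighbour outside $X$.

A *fault* is an edge in mode E and a vertex in mode V. A set $S$ is *good* if $|S|\ge2$ and $G[S]$ is connected and stays connected after deleting any one fault. The answers are the good sets with at least three vertices.

An *ear* of $S$ is a nonempty path outside $S$ whose ends are joined to $S$ by two distinct edges, one at each end. In mode V these edges must reach distinct vertices of $S$.

We use four standard facts.

- **(F1)** The union of two good sets sharing two vertices is good. Adding an ear preserves goodness, and so does deleting chords of a cycle.
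- **(F2)** A set $Z$ with $|Z|\ge2$ lies in a good set if and only if $Z$ lies in one component of $G$ and, for every fault $z$, $Z-z$ lies in one component of $G-z$.
- **(F3)** If $K$ is a maximal good set and $x\notin K$ is connected to $K$, then some fault $z\ne x$ lies on every $x$–$K$ path.
- **(F4)** A graph or digraph with an $x$–$y$ path has two such paths that share only the vertices and edges lying on all $x$–$y$ paths.

For (F4), give the unavoidable elements capacity 2 and the others capacity 1, and take a flow of value 2. Using dominators [7], this takes $\tilde O(\|G\|)$ time. Maximal good sets can be found in linear time.

Sets of input vertices are stored as immutable binary trees, so a disjoint union takes constant time. Lazy reference counting [13] recycles cells in constant worst-case time: a dead cell releases its children only when it is reused.

## 3. Instances

An *instance* $J$ consists of a graph $G$, a set $F$ of *forced* vertices, and a list of $L$ *links*. A link is a pair of forced vertices, possibly equal, joined by a path in $G[F]$. The set $T$ of link ends must have at least two elements and satisfy

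$$K\cup F\text{ is good for every good set }K\supseteq T. \tag{I}$$

A *solution* is a good set containing $F$. Let $N(J)$ be the number of solutions. Solutions are closed under union by (F1).

Vertices outside $F$ are *free*, and $f$ is their number. Each free vertex has a *label*, the set of input vertices it represents. Contraction unites labels. When a vertex becomes forced, its label moves to a common label included in every output. Deleting free vertices preserves (I).

**Lemma 2.** If $J$ has a solution, the vertices common to all solutions can be found in $L\cdot\tilde O(\|G\|)$ time. If none of them is free, we can also find a solution $M$ omitting at least $2^{-8L}f$ vertices.

*Proof.* Fix distinct $a,b\in T$. Consider the at most $4L$ pairs of distinct vertices of $T$ that contain $a$ or $b$. If each pair lies in a good subset of a set $U\supseteq F$, then $U$ contains a solution, by (F2) and (I).

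An adjacent pair in mode V is already good. Any other pair needs a flow of value 2 in the usual unit-capacity network, with vertices split in mode V. Choose a first path from the two given by (F4). Then choose an augmenting path from the two given by (F4) in the residual network.

Suppose the pair has a flow of value 2 avoiding a free vertex $v$. Then $v$ lies on at most one of the first two paths. If the chosen path avoids $v$, some augmenting path avoids $v$, so $v$ lies on at most one of the second two paths.

Hence some solution omits $v$ exactly when, for every pair, one of the four outcomes omits $v$. To obtain $M$, make each of the at most $8L$ choices so that at least half of the still unused free vertices remain unused. ∎

A *thread* is a path of at least two free vertices such that only consecutive vertices are adjacent and exactly two edges leave it, one at each end. A good set containing $T$ contains all or none of a thread. Contracting the thread gives a bijection on these good sets.

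To *normalize* an instance, do the following in order.

1. Reduce edge multiplicities to at most two in mode E and one in mode V.
2. Restrict to the largest solution, discarding the instance if there is none.
3. Force all vertices common to all solutions.
4. Contract threads until none remains.

These steps preserve the solutions and (I). They take $L\cdot\tilde O(\|G\|)$ time, since threads are found by scanning paths of free vertices with two distinct neighbours. The result is called *normal*.

**Lemma 3 (compression).** In $\tilde O(\|G\|)(f+L)^{O(1)}$ time, an instance can be replaced by one of size $(f+L)^{O(1)}$ with the same free vertices and links. The same sets of free vertices give solutions in both.

*Proof.* Let $D$ consist of $T$ and the free vertices. A *$D$-path* joins two vertices of $D$ and has no inner vertex in $D$. For a fault $z$ outside $G[D]$, its *signature* is the set of pairs that have a $D$-path but have none avoiding $z$.

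There are $O(|D|^2)$ signatures. To see this, fix two $D$-paths as in (F4) for each pair that has one, and call their first and last inner vertices *ports*. There are $O(|D|^2)$ ports and end edges. Any other fault $z$ with a nonempty signature lies in $G-D$. A pair can avoid $z$ exactly when one of its fixed paths is an edge or has its ports in one component of $G-D-z$. So the partition of the ports into these components determines the signature.

Take a minimal forest connecting the ports within each component of $G-D$. It consists of $O(|D|^2)$ ports and branch vertices, and $O(|D|^2)$ paths between them. Faults off the forest do not change the partition. All faults inside one such path that change it do so in the same way. This proves the bound.

Choose one fault of each signature. Let $D'$ be $D$ together with the chosen vertices, or the ends of the chosen edges. Form $G'$ from $G[D']$ by adding two parallel edges $xy$ whenever an $x$–$y$ path has a nonempty interior disjoint from $D'$. Force $F\cap D'$. Links remain connected through forced vertices.

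If $K\supseteq F$ is good in $G$, then $K\cap D'$ is good in $G'$. Indeed, paths project to $G'$, and each added edge has a parallel copy.

Conversely, let $K'\supseteq T$ be good in $G'$, and put $U=K'\cup F$. Paths in $G'[K']$ lift to walks in $G[U]$, so no fault of $G[D']$ separates $K'\cap D$ in $G[U]$. For any other fault $z$, take a path avoiding the chosen fault with the same signature. Split it into $D$-paths and replace each by one avoiding $z$. By (F2), $K'\cap D$ lies in a good subset of $U$. By (I), $U$ is good.

The two implications give both the correspondence of solutions and (I) for $G'$. ∎

**Lemma 4 (branching).** Suppose $V(G)$ is good and $f\ge1$. In $\tilde O(\|G\|)$ time we can find a free vertex $v$ that can be forced while preserving (I), by changing one link and adding none.

*Proof.* Take a link $(a,b)$. If $a=b$, choose a free vertex $v$ nearest to $a$ and use $(a,v)$.

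Otherwise call a fault other than $a,b$ *critical* if it separates $a$ from $b$ in $G[F]$. We find a path $Q$ from $b$ to a free vertex $v$, with forced interior, that avoids $a$ and every critical fault.

If no fault is critical, take a shortest path from $\{a,b\}$ to a free vertex, exchanging $a$ and $b$ if necessary. Otherwise let $z$ be the critical fault nearest to $b$. Follow a $b$–$a$ path in $G-z$ up to its first free vertex. Its forced part stays in the component of $b$ in $G[F]-z$, as required.

Replace $(a,b)$ by $(a,v)$. Let $K$ be good and contain the new link ends, and extend it to a maximal good set $K^+$ of $G[K\cup F]$. No fault other than $b$ lies both on $Q$ and on all $b$–$a$ paths in $G[F]$. Thus $b\in K^+$ by (F3). The old invariant shows that $K^+\cup F=K\cup F$ is good. ∎

## 4. Few solutions force a thin piece

Throughout this section, $J$ is normal, $f\ge1$, and $w\ge\log N(J)$ is a positive integer. Put

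$$\lambda=2^Lw.$$

Disjoint ears can be added independently, so a solution $S$ has at most $w$ disjoint ears. This has two consequences.

- **(C1)** Every path has at most $w+2$ maximal subpaths outside $S$.
- **(C2)** If a path $Q$ avoids $S$, every matching between $Q$ and $S$ has at most $2w+1$ edges. In mode E, at most $2w+1$ vertices of $Q$ have neighbours in $S$.

For (C1), all these subpaths except the first and last are ears. For (C2), pair consecutive attachments along $Q$ to obtain disjoint ears.

### 4.1 Two rails

Take $M$ from Lemma 2. An *arch* to $v\notin M$ is a pair of paths from $M$ to $v$, each meeting $M$ only at its start. They must be edge-disjoint in mode E, and share only $v$ in mode V. Arches exist by Menger's theorem, and adding one to $M$ gives a solution.

Suurballe and Tarjan [9] compute the minimum total lengths of two arc-disjoint paths from one source to every vertex of a nonnegatively weighted digraph, with the paths represented implicitly, in $\tilde O(\|G\|)$ time. Attach a source to $M$, and split vertices in mode V. Choose $v$ whose shortest arch is longest. Call the paths of this shortest arch the *rails*:

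$$A=a_0\dots a_p,\qquad B=b_0\dots b_q,\qquad a_p=b_q=v.$$

A *rung* is a pair $(i,j)$ such that $a_i=b_j$, or $a_i$ and $b_j$ are joined by an edge on neither rail. Two index pairs *cross* if they are incomparable in the coordinatewise order. A rail vertex is *dirty* if it is $a_0$, $b_0$ or $v$, or has a neighbour off the rails. The other rail vertices are *clean*. Clean vertices are free.

**Lemma 5.**

1. The rails contain at least $2^{-8L}f/(2w)$ vertices, of which $O(w^3)$ are dirty.
2. A non-rail edge with both ends on one rail joins consecutive vertices. Two crossing rungs have the form $(i,j+1),(i+1,j)$.
3. In mode E, $G[A\cup B]$ has maximum degree at most 16.
4. The rail vertices can be ordered in linear time so that every prefix has at most four boundary vertices in $G[A\cup B]$.

*Proof.* (1) Fix a shortest arch to every vertex outside $M$, and take a minimal subfamily covering $V(G)\setminus M$. Each member has a private vertex outside $M$. Distinct subfamilies therefore give distinct solutions, so there are at most $w$ members. This gives the length bound. It also covers $V(G)\setminus M$ by at most $2w$ paths.

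Put $K=M\cup A\cup B$. By (C1) and (C2), a maximal matching between $K$ and its complement has $O(w^3)$ edges. Its ends cover all edges leaving $K$. A vertex outside $K$ has at most three neighbours on each rail, since otherwise it gives a shortcut. So $O(w^3)$ rail vertices have neighbours outside $K$. By minimality, only $a_0,a_1,b_0,b_1$ can have neighbours in $M\setminus\{a_0,b_0\}$.

(2) The first claim follows from minimality. Let $(i,j),(i',j')$ be rungs with $i<i'$ and $j>j'$. If they use the same edge, the first claim applies. Otherwise exchange the tails of the rails along these rungs. The total length drops by at least $(i'-i)+(j-j')-2$, so both differences equal 1.

(3) In mode E a shortcut may pass through any vertex. So the non-rail edges at a vertex reach at most three vertices of each rail, with multiplicity at most two. There are also at most four rail edges at it.

(4) In state $(i,j)$ we have listed $a_0,\dots,a_i,b_0,\dots,b_j$, omitting repetitions. Start at $(0,0)$. Maintain that no rung $(i',j')$ satisfies $i'\le i-2,\ j'>j$, or $j'\le j-2,\ i'>i$.

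Only a rung $(i-1,j')$ with $j'>j$ can block an increase of $i$. Only a rung $(i',j-1)$ with $i'>i$ can block an increase of $j$. By (2), both cannot exist. Once one rail is exhausted, the other is never blocked. The invariant and (2) show that only $a_{i-1},a_i,b_{j-1},b_j$ can have unlisted neighbours on the rails. ∎

### 4.2 Windows

We will select a set $X$ of rail vertices. A *trace* is a set $S\cap X$, where $S$ is a solution. We also define, separately for each mode, objects called *windows*. A window specifies a set $Y\subseteq X$ of free vertices, a *size* $s$, a class of *aligned* traces, and a *collapsed instance* $J_0$. It has two properties.

- **(W1)** $J_0$ has the same links as $J$ and a graph no larger. Its solutions correspond bijectively, preserving labels, to the solutions of $J$ with aligned traces. These include $V(G)$. After normalization, $J_0$ has at most $f-s$ free vertices.
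- **(W2)** Alignment depends only on whether the trace meets $Y$, whether it contains $Y$, and which of at most eight further vertices it contains.

A *$\rho$-window* has $s\ge2f/\rho$. In mode E we also require that at most $\rho$ edges leave $Y$.

**Lemma 6.** The following hold for every sufficiently large absolute constant $c$.

1. If $f\ge\lambda^{2c}$, we can find a $\lambda^c$-window and an ordering of $X$ in which every prefix has at most $\beta=132$ boundary vertices in $G$.
2. Suppose we have constructed a $\rho$-window, with $\rho\ge\lambda$ and $f\ge\rho^{2c}$. Given at most $\rho^5$ traces, we can find a $\rho^c$-window on the same $X$ for which these traces, and all previously aligned traces, are aligned.

The times are $\tilde O(\|G\|)\lambda^{O(1)}$ and $\tilde O(\|G\|)\rho^{O(1)}$.

*Proof in mode E.* Let $X$ be a longest interval of clean vertices in the ordering of Lemma 5. Then $|X|\ge f/\lambda^{O(1)}$. By parts 3 and 4 of that lemma, at most 128 edges leave $X$, and every prefix of $X$ has at most 132 boundary vertices.

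A window is a good set $Y\subseteq X$, of size $|Y|-1$. A trace is aligned if it contains all or none of $Y$. To collapse, contract $Y$. Contracting a 2-edge-connected subgraph neither creates nor removes bridges. This gives (I), (W1) and (W2).

Any set $Z\subseteq X$ with exactly two leaving edges is a single vertex. Indeed, each rail meeting $Z$ contributes at least two leaving edges. So only one rail meets $Z$, and it does so in a subpath. If $|Z|\ge2$, Lemma 5(2) makes $Z$ a thread, contrary to normality.

Now take $Y\subseteq X$ and $r$ traces. Let $E_0$ be the set of edges of $G[Y]$ having exactly one end in some given trace. By (C1), (C2) and the degree bound, $|E_0|=O(rw^2)$.

Contract the 2-edge-connected components of $G[Y]-E_0$, counting single vertices as components, to obtain a forest. Attach a leaf for each edge leaving $Y$ and for each end of an edge of $E_0$. Let $\sigma$ be the number of attached leaves.

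Every component node has degree at least two, since $G$ is good. By the observation about $Z$, no two nodes of degree two are adjacent. Hence there are at most $3\sigma$ component nodes, each of degree at most $\sigma$. The largest component $Y'$ has at least $|Y|/(3\sigma)$ vertices and at most $\sigma$ leaving edges. Each given trace contains all or none of it.

Apply this with $Y=X$ and $r=0$ for part 1, and with the old window for part 2. In the latter case $\sigma\le\rho^{O(1)}$, and $Y'\subseteq Y$ preserves earlier alignment. ∎

*Proof in mode V.* Here $G$ is simple. Ignore the rung $(p,q)$, so that every rung is an edge. Since there are no threads, one of any two consecutive rail vertices is dirty or lies on a rung. Thus there are at least $f/\lambda^{O(1)}$ rungs.

**Posts.** By Lemma 5(2), each rung crosses at most one other. A crossing pair $(i,j+1),(i+1,j)$ has *lower end* $(i,j)$ and *upper end* $(i+1,j+1)$. By the same lemma, no rung crosses either end. An uncrossed rung is its own lower and upper end.

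A *post* is an uncrossed rung, or a crossing pair neither of whose ends is a rung. An uncrossed rung is an end of at most two crossing pairs, so the number of posts is at least a fifth of the number of rungs. Posts are linearly ordered, with the upper end of each at most the lower end of the next. The posts containing a given vertex are consecutive, and at most two of them are crossing pairs.

The *span* of posts $\pi<\pi'$ consists of the two rail subpaths $P,Q$ from the upper end of $\pi$ to the lower end of $\pi'$. Let $Y$ be their set of inner vertices. If all of $Y$ is clean, all its neighbours lie in $P\cup Q$. The span of a run of consecutive posts is that of its first and last posts. Disjoint runs have disjoint sets of inner vertices.

Cut the posts into $O(w^3)$ nearly equal runs, one more than the number of dirty vertices. Some run has no dirty inner vertex. Let $X$ be the vertex set of its span. Then $|\partial X|\le4$, and Lemma 5(4) gives the required ordering.

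**Two kinds of window.** A window is a span within this run, of one of the following kinds.

- A *fan* has rungs as its end posts, and one of its paths, say $Q$, is a single vertex. A trace is aligned if it avoids $Y$ or contains $P$.
- A *ladder* has end posts consisting of clean vertices of $X$, and some post lies entirely in $Y$. It must also satisfy:

  (∗) No solution contains the interior of one of $P,Q$ and avoids the interior of the other.

  A trace is aligned if it avoids $Y$. It is also aligned if it contains $P\cup Q$ and, for each end post that is a crossing pair, at least one of that post's two vertices outside $P\cup Q$.

Property (W2) is immediate. To collapse a window, delete every rung with an end in $Y$, obtaining $G'$.

An aligned solution $S$ remains good in $G'$. If any edge of $G[S]$ was deleted, then $P\cup Q\subseteq S$. At each end, $P$ and $Q$ are joined by a surviving rung or through an outer vertex of the crossing pair. The deleted edges are chords of the resulting cycle.

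Conversely, let $K\supseteq T$ be good in $G'$. By (I), $K\cup F$ is a solution of $J$. We show that it is aligned, assuming that $K$ meets $Y$.

Now $|K|\ge3$, so $G'[K]$ has minimum degree at least two. Inner vertices have degree two in $G'$, so $K$ contains every path among $P,Q$ whose interior it meets. This settles fans. For a ladder, (∗) applied to $K\cup F$ gives $P\cup Q\subseteq K$.

Consider an end $x$ of $P$ at a crossing end post. It is not adjacent to the near end of $Q$, by the definition of a post. It is not adjacent to the far end, since that rung would cross an end of the post lying in $Y$. As $x$ is clean, its only neighbours in $G'$ are the next vertex of $P$ and the two outer vertices of its post. So $K$ contains one of the latter.

Thus $K\cup F$ is aligned, and hence good in $G'$. This proves (I) and the required correspondence.

If $k$ posts lie strictly between the end posts, their lower ends are distinct, so $|Y|\ge k-3$. Normalization leaves at most two free vertices from $Y$. Defining the size to be $k-5$ completes (W1).

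**Finding a window.** For part 1, start with the run defining $X$ and no traces. For part 2, start with the posts strictly between the old end posts and the $r\le\rho^5$ given traces.

Mark both ends of every rail edge in $X$ that has exactly one end in some given trace. By (C1), there are $O(rw)$ marks. Cutting into $1+O(rw)$ nearly equal runs gives a run, of $k'$ posts, with no marked inner vertex. If a path of its span has an inner vertex, each given trace contains all or none of that path.

Put $\theta=\lfloor k'/(2w+6)\rfloor$. It is at least $f/\lambda^{O(1)}$ in part 1 and $f/\rho^{O(1)}$ in part 2.

If some vertex lies in more than $\theta$ posts of the run, the first and last rungs among those posts define a fan of size at least $\theta-8$.

Otherwise take posts $\pi_1,\dots,\pi_{2w+6}$ spaced $\theta$ apart. They are pairwise vertex-disjoint. The span of $\pi_2,\pi_{2w+5}$ has $2w+2$ disjoint rungs between its two interiors. By (C2) it satisfies (∗), so it is a ladder, of size at least $\theta-8$.

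In either case the given traces are aligned, using (∗) for a ladder. A previously aligned trace avoids the old $Y$, contains both old paths, or contains the long path of an old fan. In the first two cases it remains aligned. In the last case, the new window is a subfan with the same centre, so it again remains aligned. ∎

## 5. The reduction step

**Lemma 7.** There are absolute constants $C,\kappa$ with the following property. Let $J$ be normal, let $w\ge\log N(J)$ be a positive integer, and suppose $f\ge\lambda^C$, where $\lambda=2^Lw$. In $\tilde O(\|G\|)\lambda^{O(1)}$ time we can find $\rho$ with

$$\max\{\lambda,(8\kappa)^4\}\le\rho\le\lambda^C$$

and partition the solutions into the following nonempty parts:

- the solutions of an instance $J_0$ with $L$ links and at most $f-2f/\rho$ free vertices;
- at most $\kappa$ products of a family $\mathcal R_\tau$ with the solutions of an instance $J_\tau$. Here $|\mathcal R_\tau|\ge\rho^5$, and $J_\tau$ has at most $L+\beta$ links and fewer than $f$ free vertices.

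No new graph is larger than $G$. Each $\mathcal R_\tau$ is represented by the source–sink paths of a labelled directed acyclic graph (DAG) of size $O(\|G\|)$, in which every non-sink node has outdegree two.

If run with $w<\log N(J)$, the procedure either gives up or returns such a partition, within the same time bound.

*Proof.* Take $X=\{x_1,\dots,x_h\}$ from Lemma 6, with prefixes $X_i$.

**Types.** The *profile* of a subgraph $H$ of $G[X_i]$ records two things: the partition of $V(H)\cap\partial X_i$ into components of $H$, and the number of other components, capped at two. The *type* of $R\subseteq X_i$ consists of the profile of $G[R]$ and the set of profiles of $G[R]-z$ over all faults $z$ of $G[R]$. We consider only sets $R\supseteq F\cap X_i$.

Since $|\partial X_i|\le\beta$, each layer has at most a constant number $\kappa$ of types. A profile determines whether gluing on a given outside graph produces a connected graph. Hence two sets of the same type have exactly the same completions to solutions.

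The type at $i+1$ is determined in constant time by the type at $i$ and by whether $x_{i+1}$ is included. Update the old profiles, and derive those for the new faults from the fault-free profile. We thus obtain a layered DAG of bounded width, with one path for each $R$.

At the last layer, test one representative of each type for a completion, in linear time, and discard the types with none. By (W2), adding constantly many bits to each node also tracks alignment for a given window. So in linear time we obtain a DAG for the family $\mathcal R_\tau$ of unaligned traces of each type $\tau$. We can count its paths up to any polynomial cap.

**Removing small families.** Choose $c$ in Lemma 6 with $2^c\ge(8\kappa)^4$, and put $C=2c^{\kappa+1}$. Start with a $\rho$-window for $\rho=\lambda^c$.

If some type has $0<|\mathcal R_\tau|<\rho^5$, list these traces, apply Lemma 6(2), and replace $\rho$ by $\rho^c$. That type has no unaligned traces from then on. After at most $\kappa$ repetitions, every nonempty $\mathcal R_\tau$ has at least $\rho^5$ members. The choice of $C$ ensures the hypothesis of Lemma 6 at each repetition. Let $J_0$ be the normalized collapsed instance of the final window.

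**The other instances.** For each nonempty $\mathcal R_\tau$, fix $R\in\mathcal R_\tau$. Form $J_\tau$ by deleting $X\setminus R$, forcing $R$, and adding a link $(b,b)$ for each $b\in R\cap\partial X$. The labels in $X$ are now supplied by $\mathcal R_\tau$ alone. Since traces of one type have the same completions, this gives the claimed product.

To check (I), let $K$ be good and contain all link ends. Extend it to a maximal good set $K^+$ of $G[K\cup F\cup R]$. The old invariant gives $F\subseteq K^+$. Let $S$ be a solution with trace $R$, and take $x\in R$ and a fault $z\ne x$. There is a path from $x$ to $F$ in $G[S]-z$. Up to its first vertex in $F\cup\partial X$, it stays in $R$, and that vertex lies in $K^+$. By (F3), $x\in K^+$. So $K^+=K\cup F\cup R$, as required.

In each DAG, delete the nodes on no source–sink path. Then bypass the nodes of outdegree one, working backwards and uniting labels. A label shared by all paths at the source joins the common label.

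Finally, the assumption on $w$ was used only for size bounds and for (∗). These can be checked directly, with (∗) requiring two largest-solution computations. Give up if a check fails. ∎

## 6. The recursion

At each node, normalize the instance. If $f=0$, the node is a leaf. Otherwise try $w=1,2,\dots$ as follows.

- If $f<(2^Lw)^C$, **branch**. Compress by Lemma 3, choose $v$ by Lemma 4, and recurse with $v$ deleted and with $v$ forced.
- Otherwise try Lemma 7. If it succeeds, **reduce**: recurse on $J_0$ and on each $J_\tau$, passing $\mathcal R_\tau$ to the latter as an additional factor.

The loop stops with $w\le\lceil\log N(J)\rceil$. Every child has a solution and has fewer free vertices than its parent.

Let $\Pi$ be the product of the sizes of the factors accumulated at a node, and call $W=\Pi\cdot N(J)$ its *weight*. Each step partitions the represented outputs, so the weight of an inner node is the sum of its children's weights.

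As factors are added, link their DAGs in series. At a leaf, traverse all source–sink paths depth first, maintaining the union of labels. The search tree is a full binary tree with $\Pi$ leaves, so this takes $O(\Pi)$ time.

**Proposition 8.** A call of weight $W$ on a graph of size $s$ takes time

$$O(W)+s^{4/3}W^{1/4+o(1)},$$

which is in particular $O(W+s^2)$. Here the recursion is assumed to have started with $L\le2$.

*Proof.* Write $\phi(W)$ for any bound of the form $2^{O(1+\sqrt{\log W})}$.

Whenever $L$ increases, it does so by at most $\beta$, and $\Pi$ is multiplied by at least $2^L$. Hence $\log\Pi\ge L^2/(2\beta)-O(L)$. It follows that every value of $\lambda$ tried at a node $x$ is at most $\phi(W_x)$.

Consequently $\rho\le\phi(W_x)$ at a reduce node, and $f+L\le\phi(W_x)$ at a branch node. The work at any node with graph size $s_x$ is $\tilde O(s_x)\phi(W_x)$, apart from the leaf traversals. Those total $O(W)$.

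**Clusters.** Cut all edges from branch nodes to their children, and call the resulting subtrees *clusters*. For a normal instance put $g=((f+1)N(J))^{1/4}\ge1$. At a reduce node, Lemma 7 gives

$$g(J_0)+\sum_\tau g(J_\tau)\le\Big(1-\frac1{4\rho}+\frac{\kappa}{\rho^{5/4}}\Big)g(J)\le g(J)-\frac1{8\rho}.$$

Summing over a cluster with root $y$ shows that it has at most $g(y)\phi(W_y)$ nodes. Graph sizes do not grow inside a cluster, so its cost is at most

$$s_y^{4/3}\,W_y^{1/4}\,\phi(W_y).$$

For the top cluster, this is the second term of the proposition. Any other cluster hangs from a branch node $x$, and compression gives $s_y\le\phi(W_x)$. Charge its cost to $x$. Each branch node receives at most $W_x^{1/4}\phi(W_x)$.

**Heavy paths.** Partition the recursion tree into paths by always continuing to a heaviest child. Consider a path whose top has weight $U$. Its first branch node has $f\le\phi(U)$, and $f$ decreases along the path. So it has at most $\phi(U)$ branch nodes, and its total charge is $U^{1/4}\phi(U)=O(\sqrt U)$.

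A path top that is a proper descendant of another has at most half its weight. Thus the tops with weights in $[2^j,2^{j+1})$ have disjoint subtrees, and there are at most $W/2^j$ of them. The charges sum to

$$\sum_{j\ge0}\frac{W}{2^j}\,O(2^{j/2})=O(W).\qquad∎$$

## 7. Total time

Each answer lies in exactly one maximal good set, so we treat these sets separately. Ignore single edges, and report cycles directly.

In each remaining graph, shorten every maximal path of degree-two vertices to at most two vertices, uniting labels. This preserves the answers and gives a simple good graph $H$. In this section, $n,m,N$ refer to $H$. Its cyclomatic number $\gamma=m-n+1$ is at least $m/9$. Indeed, suppressing all degree-two vertices leaves at least $m/3$ edges and minimum degree at least three.

**Lemma 9.** With $w=\log(N+1)$, we have $N\ge\gamma^2/(2(w+3)^3)$. Hence $m\le N^{1/2+o(1)}$.

*Proof.* Grow a set from any edge in mode V, or any vertex in mode E. Call an outside vertex *waiting* if it has at least two neighbours in the set. If some vertex is waiting, add the one that has waited longest. Otherwise add a shortest ear. Every step produces an answer.

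Waiting vertices can be added independently, so at most $w$ wait at once. When none is waiting, a shortest ear has no chords and no extra attachments. It therefore raises the cyclomatic number by one. It also gives any outside vertex at most three new neighbours.

So a vertex has at most four neighbours in the set when it starts waiting, and at most $w+4$ when it is added. Every step raises the cyclomatic number by between 1 and $w+3$. We obtain answers $S_1\subsetneq\dots\subsetneq S_h$ with $h\ge\gamma/(w+3)$, where $H[S_i]$ has cyclomatic number at least $i$.

Put $S_0=\emptyset$. Repeat the process inside $H[S_i]$, starting so as to include a vertex of $S_i\setminus S_{i-1}$. This gives at least $i/(w+3)$ answers contained in $S_i$ but not in $S_{i-1}$. Summing over $i$ proves the bound. ∎

We use two results on treewidth.

- For some constant $\delta>0$, every graph of treewidth $k$ has a square grid minor of side $\Omega(k^\delta)$ [1].
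- In $O(k^7n\log n)$ time one can either find a tree decomposition of width $O(k^2)$ or correctly conclude that the treewidth is at least $k$ [4].

A grid minor of side $r\ge3$ gives a subdivided ladder with $r$ rungs, each having an inner vertex, because that graph has maximum degree three. Its outer cycle with any subset of the inner rungs gives $2^{r-2}$ answers. Hence $H$ has treewidth $(\log N)^{O(1)}$.

Find a tree decomposition by doubling $k$, and recursively remove centroid bags. In $O(N)$ time, by Lemma 9, this gives a rooted forest on $V(H)$ of depth $d=(\log N)^{O(1)}$ in which every edge joins an ancestor to a descendant. Every connected set has a unique top vertex in this forest. Let $D(u)$ be the set of descendants of $u$, including $u$.

Create the following initial instances.

- **Mode E.** For each $u$, take $H[D(u)]$ and add an unlabelled vertex $u'$, joined to $u$ by two parallel edges. Force $u$ and $u'$.
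- **Mode V.** For each $u$ and each proper descendant $v$, take $H[\{u\}\cup D(v)]$. Force $u$ and $v$.

Use one trivial link for each forced vertex, so that (I) holds. Each answer $S$ arises exactly once: $u$ is its top, and in mode V, $v$ is the top of the connected set $S-u$.

The only other outputs are $O(m)$ single vertices or edges of $H$. We discard them in constant time each, by storing in every label the number of vertices of $H$ it represents.

The initial instances have total size $O(md^2)$ and can be built in that time. By Proposition 8 and Lemma 9, their total cost is

$$O(N)+(md^2)^{4/3}N^{1/4+o(1)}=O(N)+N^{11/12+o(1)}=O(N).$$

Summing over the maximal good sets gives total time $O(n+m+N)$ for the input graph. The recursion has polynomial depth and polynomial-size instances, so it uses polynomial space. Call this algorithm the *producer*.

## 8. Worst-case delay

There are a constant $\alpha$ and a polynomial $p=p(n)\ge4$ such that

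$$\text{any }t\text{ consecutive producer steps generate at least }t/\alpha-p\text{ answers.}\tag{P}$$

Indeed, the recursion, including the leaf traversals, has polynomially many roots, polynomial depth and bounded degree. A time interval therefore splits into polynomially many complete subtrees and single nodes. A single node takes polynomial time, because Lemma 7 is invoked only with $\lambda\le f\le n$. A complete subtree takes time linear in its number of outputs plus a polynomial, by Proposition 8.

Property (P) and an output queue [11] already give constant delay after polynomial preprocessing. To keep reporting answers while the queue fills, we run the algorithm of [10]. We must then recognize its outputs in constant time.

**Recognizing early answers.** The algorithm of [10] has delay $O(n+m)$ and processes the maximal good sets in turn, each by a call with $I=\emptyset$. A call $\mathrm{List}(Z,I)$ lists the answers between $I$ and $Z$. It repeatedly chooses a set $Y\subseteq Z\setminus I$, calls $\mathrm{List}(Z\setminus Y,I)$, and adds $Y$ to $I$. Every answer inside $Z$ contains $Y$ or avoids it. The set $Z$ itself is reported before or after these calls.

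Freeze this algorithm, with stack $Z_1\supsetneq\dots\supsetneq Z_k$ and current sets $I_1\subseteq\dots\subseteq I_k$. For an answer in another maximal good set, the processing order determines whether it has been reported. For an answer $S\subseteq Z_1$, let $j$ be the largest index with $S\subseteq Z_j$.

If $|S|=|Z_j|$, a flag on the stack tells whether $S$ has been reported. Otherwise $S$ has been reported exactly when it belongs to a finished call, which is exactly when $I_j\not\subseteq S$.

This test needs only three numbers:

- the size $|S|$;
- the minimum, over $x\in S$, of the last $j$ with $x\in Z_j$;
- the minimum, over $x\in Z_1\setminus S$, of the first $j$ with $x\in I_j$, or infinity if there is none.

Each can be stored in the tree cells and maintained under union in constant time.

For the third number, the producer keeps a second tree for the omitted vertices of the current maximal good set. It adds labels to this tree on deletions and on DAG arcs that omit a vertex. Initially the omitted vertices form $O(1)$ intervals in a preorder of the forest, and a balanced tree supplies them with $O(\log n)$ unions. The earlier bounds are unaffected.

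**The schedule.** There are three phases.

1. Run the producer until a queue holds $4p$ answers or the producer ends. By (P), this takes $t_0\le5\alpha p$ steps. For every $20\alpha(n+m)$ producer steps, report one answer using [10], and advance a silent second copy of [10] by two answers.

2. Freeze the second copy, which has generated at most $p$ answers. Let the reporting copy catch up, at one answer per $\Theta(n+m)$ steps. This leaves time for the $O(t_0+n+m)$ work of annotating the existing tree cells and removing the early answers from the queue.

3. Repeatedly report one queued answer and run $\alpha$ producer steps, pausing the producer whenever the queue is full. Discard early answers as they are generated.

If the silent copy finishes during phase 1, simply let the reporting copy finish.

The first two phases have delay $O(n+m)$ and report at most $p$ answers. In phase 3, suppose $j$ answers have been reported since the queue was last full. By (P), at least $j-1-p$ answers have been generated since then, unless the producer has ended. At most $p$ answers are ever discarded as early. So the queue cannot empty before the producer ends, and the delay is constant.

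Finally, $t_0=O(n+m+N)$ by Section 7. The combined algorithm therefore takes $O(n+m+N)$ time and polynomial space. This proves Theorem 1. ∎
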